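\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,times}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dkr}{d_{\mathrm{KR}}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\conv}{conv}

\title{Optimal Rates and Homological Connectivity\\ for Random $k$-Fold Coverage}
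\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $k$-fold cover of the flat torus by balls around a Poisson process of rate $n$. We find the second-order term in the logarithm of the coverage probability, uniformly over the dense regime, and extend the formula to closed Riemannian manifolds. We show that the exact rate in the Reani--Bobrowski Poisson approximation for the last uncovered regions is $\log\log n/\log n$, that no Poisson process does better than order $1/\log n$, and that the error drops to $O(\log n/n)$ once each cluster of regions is counted once. Finally, we prove their conjecture on homological connectivity, apart from one classical case where it is false, and find the limit law in its critical window.
\end{abstract}

\section{Introduction}

Let $\cP_n$ be a homogeneous Poisson process of rate $n$ on a closed Riemannian manifold $\cM$ of unit volume and dimension $d\ge2$, and fix $k\ge1$. Place a closed ball of radius $r$ at every point of $\cP_n$, and let $B_r^{(k)}$ be the set covered at least $k$ times. We are interested in the event $\cC_r^{(k)}:=\{B_r^{(k)}=\cM\}$, and in the shape of $B_r^{(k)}$ shortly before this event occurs. Let $\omega_d$ be the volume of the unit ball in $\R^d$, and set
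\[
\Lambda:=n\omega_dr^d,\qquad \nu:=d+k-2 .
\]
The threshold for $k$-coverage is $\Lambda=\log n+\nu\log\log n$. Reani and Bobrowski \cite{RB} derived it on the flat torus $\T^d$ from the critical points of the $k$-nearest neighbor ($k$-NN) distance function. They also showed that in the critical window the maxima of this function, which represent the last uncovered regions, form a Poisson process up to an error
\begin{equation}\label{eq:old}
O\big((\log\log n)^{d+k}(\log n)^{-\frac1{2(d+k)}}\big).
\end{equation}

Our first result (Theorem \ref{thm:cov}) replaces the phase transition by the formula
\begin{equation}\label{eq:main}
-\log\prob(\cC_r^{(k)})=C_{d,k}\,n\Lambda^{\nu}e^{-\Lambda}\Big(1-\frac{a_{d,k}}{\Lambda}+O(\Lambda^{-2})\Big),
\end{equation}
which holds below, inside and above the critical window. In dimension two, for example, $C_{2,k}=1/(k-1)!$ and $a_{2,k}=1+(k-1)(5\pi^2/12-1)$. Our second result (Theorem \ref{thm:pois}) replaces \eqref{eq:old} by the {\bf exact rate} $\log\log n/\log n$, with its constant. It also gives the distance to the nearest Poisson process.

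Our third result (Theorem \ref{thm:hom}) concerns {\bf homological connectivity}, the stage after which $H_i(B_r^{(k)})$ agrees with $H_i(\T^d)$ for good. For $0\le i\le d-2$, it was conjectured in \cite{RB} that the threshold is $\Lambda=\log n+(i+k-2)\log\log n$, and an upper bound was proved with $i+k-1$ in place of $i+k-2$. We prove the conjecture for all $(i,k)\ne(0,1)$; the excluded case is ordinary connectivity, which is known to occur earlier. We also find the limiting probability in the window. When $k>d-i$, it is \emph{not} the one suggested by counting critical points.

The proofs rest on two observations. First, the vacant set near a high critical point is usually star-shaped, whatever the index of the point. Second, if we keep only the highest critical point of each cluster, then the points that remain are almost independent. As a result, we never need the joint law of two overlapping critical configurations. Theorem \ref{thm:cov} is proved for general $\cM$. Theorems \ref{thm:pois} and \ref{thm:hom} are proved for $\T^d$, the setting of \cite{RB}.

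\vspace{5pt}
{\noindent\bf Related work.}
The coverage threshold goes back to Flatto and Newman \cite{FN}, and the limit law in the window to Hall \cite{Hall} and Janson \cite{Janson}; see also \cite{Pen23,PY2}. The best rate known to us for the coverage probability is due to Penrose and Yang \cite{PY}, who work in Euclidean space and allow random radii. It is $O(\log\log n/\log n)$, or $O(1/\log n)$ after a shift of the window. For equal radii, \eqref{eq:main} identifies both error terms. For $k=1$, homological connectivity was settled by Bobrowski \cite{Bob}, and Poisson process approximation for the critical points was proved in \cite{BSY}. The Morse theory that we use for general $k$ is from \cite{RBmorse}.

Several of our tools have a history. Counting clusters rather than points is the principle behind Aldous' clumping heuristic \cite{Aldous}. The approximation of small vacant regions by cells of a Poisson hyperplane process is due to Hall \cite{Hall}, and was refined in \cite{CMP}. The conditioning argument in Section \ref{sec:cov} adapts the proof of Janson's inequality by Boppana and Spencer \cite{BS}.

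\section{Preliminaries}

This section collects the definitions and the known results that we use. Unless stated otherwise, $\cM=\T^d=\R^d/\mathbb Z^d$. Homology has coefficients in a fixed field.

\subsection{Critical points of the $k$-NN distance function}

Let $f(x)$ be the distance from $x$ to its $k$-th nearest point in $\cP_n$. This function is $1$-Lipschitz, and $B_r^{(k)}=\{f\le r\}$. The \emph{vacant set} is $\cV_r:=\{f>r\}$. We write $B(x,r)$ and $\bar B(x,r)$ for open and closed balls.

Suppose that $\rho_c:=f(c)\in(0,1/4)$, that $m$ points of $\cP_n$ lie on $\partial B(c,\rho_c)$, and that $I$ points lie in $B(c,\rho_c)$. Following \cite{RBmorse}, the point $c$ is \emph{critical} if it lies in the open simplex spanned by the $m$ points. We call $(m,I)$ its \emph{type}. Its \emph{index} is $\mu=m+I-k$, and its multiplicity is $\Delta_c=\binom{m-1}{\mu}\ge1$. Almost surely the points are in general position, the critical values are distinct, and
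\[
2\le m\le d+1,\qquad 0\le I\le k-1,\qquad 0\le\mu\le d .
\]
Critical points of index $d$ have type $(d+1,k-1)$, and are called \emph{maxima}. Every local maximum of $f$ is of this type. Indeed, if $m\le d$ we can increase $f$ by moving orthogonally to the simplex, and if $I<k-1$ by moving away from all but one of its vertices.

We call a critical point $c$ of index $\mu$ \emph{dominant} if the set $\cV_{\rho_c}\cap\bar B(c,4\rho_c)$ lies in $B(c,\rho_c)$ and contains no critical point of index $\mu$. This depends only on $\cP_n\cap\bar B(c,5\rho_c)$. A maximum $c$ is dominant if and only if $f\le\rho_c$ on $\bar B(c,4\rho_c)$.

\subsection{Morse theory for the vacant set}

Let $0<a<b<1/4$ be regular values. If $c$ is the only critical point with value in $(a,b)$, and $\mu$ is its index, then $H_j(B_b^{(k)},B_a^{(k)})$ has dimension $\Delta_c$ for $j=\mu$, and vanishes otherwise (see \cite[Section 5]{RBmorse}, and \cite[Section 2.5]{RB} for the torus). We use this in the following form.

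\begin{lem}\label{lem:morse}
Let $W$ be a union of components of $\cV_a$. Then $H_*(W,W\cap\cV_b)$ is the homology of a chain complex with $\Delta_c$ generators in degree $d-\mu$ for each critical point $c\in W$ of index $\mu$ with $\rho_c\in(a,b)$, and no other generators.
\end{lem}

\begin{proof}
By the exact sequences of triples, we may assume that $(a,b)$ contains at most one critical value. Duality gives $H_q(\cV_a,\cV_b)\cong H^{d-q}(B_b^{(k)},B_a^{(k)})$, and the left side is a direct sum over the components of $\cV_a$. It remains to see that a component with no critical point of value in $(a,b)$ contributes nothing. At a non-critical point $x$, some direction leads strictly away from all the points of $\cP_n\cap\partial B(x,f(x))$. A partition of unity gives a vector field along which $f$ increases, and its flow pushes such a component into $\cV_b$.
\end{proof}

\subsection{The configuration around a critical point}\label{sec:local}

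Put $s_c:=n\omega_d\rho_c^d$. By the Mecke formula and the Blaschke--Petkantschin formula for circumspheres (\cite{ENR}, \cite[Lemma C.1]{Bob}), the pairs $(c,s_c)$ of type $(m,I)$ form a point process with intensity
\begin{equation}\label{eq:palm}
\frac{D_m}{I!}\,n\,s^{m+I-2}e^{-s}\,dc\,ds ,
\end{equation}
where
\begin{equation}\label{eq:Dm}
D_m:=\frac{\Gamma_{d,m-1}}{m!\,d\,\omega_d^{m-1}}\int_{(\Sp^{m-2})^m}\ind\{0\in\conv(u)\}\big((m-1)!\,V(u)\big)^{d-m+2}du .
\end{equation}
Here $V(u)$ is the volume of the simplex spanned by $u=(u_1,\dots,u_m)$, and $\Gamma_{d,j}$ is the volume of the Grassmannian of $j$-planes in $\R^d$, so that $\Gamma_{d,d}=1$ and $\Gamma_{d,d-1}=d\omega_d/2$. In Appendix \ref{app} we check that
\begin{equation}\label{eq:Dvalues}
D_{d+1}=\frac{\omega_{d-1}^d}{2^d\omega_d^{d-2}},\qquad \frac{D_d}{D_{d+1}}=(d-1)\Big(1+\frac{4\omega_{d-2}^2}{\omega_{d-1}^2}\Big).
\end{equation}

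The same formulae give the Palm distribution of $\cP_n$ at $(c,s)$. Move $c$ to the origin and rescale so that $\rho_c=1$. The configuration then consists of three independent parts.
\begin{itemize}
\item The \emph{boundary points} $u_1,\dots,u_m$. These are unit vectors in a uniformly random $(m-1)$-plane, with joint density proportional to the integrand in \eqref{eq:Dm}.
\item The \emph{inner points}. These are $I$ independent uniform points of $B(0,1)$.
\item The \emph{outer points}. These form a Poisson process of rate $s/\omega_d$ outside $\bar B(0,1)$.
\end{itemize}
We call this configuration, taken in $\R^d$, the \emph{local model}. If $\rho_c\le1/50$, it describes $\cP_n\cap\bar B(c,5\rho_c)$ exactly. We write the outer points as
\begin{equation}\label{eq:outer}
p=(1+\tau/s)^{1/d}v,\qquad (v,\tau)\in\Pi ,
\end{equation}
where $\Pi$ is a Poisson process on $\Sp^{d-1}\times(0,\infty)$ with intensity $\sigma(dv)\,d\tau$, and $\sigma$ is the uniform probability measure. The law of $(u,\Pi)$ does not depend on $s$.

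Our constants are expressed through the following random polytopes, where $m=d+1$:
\[
Z:=\{y\in\R^d: v\cdot y\le\tau\ \text{ for all }(v,\tau)\in\Pi\},\qquad
Z_a:=\{y\in Z: u_b\cdot y\le0\ \text{ for all }b\ne a\}.
\]
Thus $Z$ is the zero cell of an isotropic Poisson hyperplane process. Let $T_{(1)}\le\dots\le T_{(d+1)}$ be the inradii of $Z_1,\dots,Z_{d+1}$ in increasing order. With $h_K(e):=\sup_{y\in K}e\cdot y$, define
\begin{equation}\label{eq:bd}
b_d:=\E\big\{\max_a h_{Z_a}(e)\big\}.
\end{equation}
This does not depend on the unit vector $e$. In Appendix \ref{app} we show that $b_2=5\pi^2/12$. We do not have a closed form for $d\ge3$.

\subsection{The Kantorovich--Rubinstein distance}

For finite measures, let $d_{\mathrm{TV}}(\mathbf L,\mathbf M):=\sup_A|\mathbf L(A)-\mathbf M(A)|$. For finite point processes, let $\dkr(\xi,\zeta):=\sup_g|\E g(\xi)-\E g(\zeta)|$, where $g$ ranges over the measurable functions of a configuration that are $1$-Lipschitz for $d_{\mathrm{TV}}$.

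Let $\xi$ have a finite intensity measure $\mathbf L$, and let $\zeta$ be a Poisson process with a finite intensity measure $\mathbf M$. For each $x$, couple a copy $\xi^x$ of $\xi$ measurably with a reduced Palm version $\tilde\xi^x$ of $\xi$ at $x$. Then
\begin{equation}\label{eq:BSY}
d_{\mathrm{TV}}(\mathbf L,\mathbf M)\le\dkr(\xi,\zeta)\le d_{\mathrm{TV}}(\mathbf L,\mathbf M)+2\int\E|\xi^x\triangle\tilde\xi^x|\,\mathbf L(dx).
\end{equation}
The upper bound is \cite[Theorem 3.1]{BSY}. The lower bound follows by taking $g(\omega)=\omega(A)$.

\subsection{Notation}

The letter $C$ denotes a positive constant that may change from line to line. Such constants, and those in $O(\cdot)$, depend only on $d$, $k$ and $\cM$, and on the position in the critical window when one is fixed. The parameters $\Lambda$ and $s$ are always taken to be large.

\section{Main results}

The results are stated in terms of the constants
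\[
C_{d,k}:=\frac{D_{d+1}}{(k-1)!},\qquad \gamma_{d,k}:=\frac{D_d}{D_{d+1}}+(k-1)b_d,\qquad a_{d,k}:=\gamma_{d,k}-\nu .
\]
The first is the constant of Hall and Janson.

\subsection{The probability of $k$-coverage}

Let $\pi_k(s)$ be the probability that the origin is dominant in the local model of type $(d+1,k-1)$.

\begin{thm}\label{thm:cov}
Let $d\ge2$ and $k\ge1$. On $\T^d$, uniformly over all $r\le1/100$ and all large enough $\Lambda$,
\begin{align}
-\log\prob(\cC_r^{(k)})&=\big(1+O(\Lambda^{\nu+1}e^{-\Lambda})\big)\,C_{d,k}\,n\int_\Lambda^\infty s^\nu e^{-s}\pi_k(s)\,ds\label{eq:exact}\\
&=C_{d,k}\,n\Lambda^{\nu}e^{-\Lambda}\Big(1-\frac{a_{d,k}}{\Lambda}+O(\Lambda^{-2})\Big).\label{eq:twoterm}
\end{align}
On any closed smooth Riemannian manifold of unit volume, \eqref{eq:twoterm} holds uniformly over all large enough $\Lambda$ and all $r\le\Lambda^{-4}$.
\end{thm}

No relation between $\Lambda$ and $\log n$ is assumed, so the theorem describes both tails of the coverage radius. In the critical window
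\begin{equation}\label{eq:window}
\Lambda=n\omega_dr_0^d=\log n+\nu\log\log n+\lambda_0 ,
\end{equation}
substitution gives the following.

\begin{cor}\label{cor:cov}
Uniformly for $\lambda_0$ in bounded sets,
\[
\prob(\cC_{r_0}^{(k)})=\exp\Big\{-C_{d,k}e^{-\lambda_0}\Big(1+\frac{\nu^2\log\log n+\nu\lambda_0-a_{d,k}}{\log n}\Big)\Big\}+O\Big(\frac{(\log\log n)^2}{(\log n)^2}\Big).
\]
\end{cor}

The shifted window of \cite{PY} corresponds to $\lambda_0=\beta+\nu^2\log\log n/\log n$. There, the distance from the limit is of exact order $1/\log n$ for every $\beta\ne a_{d,k}/\nu$.

\subsection{Optimal Poisson approximation in the critical window}

Fix $\lambda_0\in\R$ in \eqref{eq:window}. As in \cite[Theorem 3.2]{RB}, define a point process on $\T^d\times[\lambda_0,\infty)$ by
\[
\xi_k:=\sum_{\text{maxima }c}\ind\{r_0<\rho_c\le\sqrt{r_0}\}\,\delta_{(c,\ s_c-\log n-\nu\log\log n)} ,
\]
and let $\zeta_k$ be the Poisson process with intensity $C_{d,k}e^{-\lambda}\,dc\,d\lambda$. Let $\xi_k^*$ be the part of $\xi_k$ formed by the dominant maxima, and let $\zeta_k^*$ be a Poisson process with the same intensity as $\xi_k^*$.

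\begin{thm}\label{thm:pois}
Let $d\ge2$ and $k\ge1$. As $n\to\infty$,
\begin{align}
\dkr(\xi_k,\zeta_k)&=\nu^2C_{d,k}e^{-\lambda_0}\,\frac{\log\log n}{\log n}+O\Big(\frac1{\log n}\Big),\label{eq:pa}\\
\inf_\zeta\dkr(\xi_k,\zeta)&=\frac{\gamma_{d,k}C_{d,k}e^{-\lambda_0}+o(1)}{\log n},\label{eq:pb}\\
\dkr(\xi_k^*,\zeta_k^*)&=O\Big(\frac{\log n}{n}\Big),\label{eq:pc}
\end{align}
where the infimum is over all Poisson processes with finite intensity.
\end{thm}

By Lemma \ref{lem:morse} and \eqref{eq:palm}, the number of components of $\cV_{r_0}$ equals the number of points of $\xi_k$ with probability $1-O(1/\log n)$. So \eqref{eq:pa} also gives a total variation rate for the number of vacant regions, a question raised in \cite{PY}.

\subsection{Homological connectivity}

Let $\cH_{i,r}^{(k)}$ be the event that inclusion induces an isomorphism $H_i(B_t^{(k)})\to H_i(\T^d)$ for every $t\ge r$.

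\begin{thm}\label{thm:hom}
Let $0\le i\le d-2$ and $k\ge1$, with $(i,k)\ne(0,1)$. If $\Lambda=\log n+(i+k-2)\log\log n+\lambda$ with $\lambda\in\R$ fixed, then
\[
\lim_{n\to\infty}\prob(\cH_{i,r}^{(k)})=\exp(-A_ie^{-\lambda}),\qquad
A_i:=\sum_{m=\max\{2,i+1\}}^{\min\{d+1,i+k\}}\frac{D_m\,\theta_m}{(i+k-m)!}\in(0,\infty),
\]
where $\theta_m:=1$ for $m\le d$, and $\theta_{d+1}:=\E\{e^{T_{(i+1)}}\}$.
\end{thm}

Since $\cH_{i,r}^{(k)}$ is monotone in $r$, we obtain Conjecture 3.7 of \cite{RB}.

\begin{cor}
For the same $i$ and $k$, and any $w(n)\to\infty$,
\[
\lim_{n\to\infty}\prob(\cH_{i,r}^{(k)})=\begin{cases}1&\Lambda=\log n+(i+k-2)\log\log n+w(n),\\0&\Lambda=\log n+(i+k-2)\log\log n-w(n).\end{cases}
\]
\end{cor}

The conjecture as stated includes $(i,k)=(0,1)$. It fails there, since the union of balls is already connected just above $\Lambda=2^{-d}\log n$ \cite{Pen97}.

If $k\le d-i$, then $A_ie^{-\lambda}$ is the limiting mean number of critical points of index $i$ above level $r$, as in the case $k=1$ of \cite{Bob}. If $k>d-i$, it is strictly larger, because $\theta_{d+1}>1$. The reason is that an $i$-cycle created by $d+1$ boundary points survives for a time comparable to the width of the window.

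\section{Proofs}

Throughout, $r\le1/100$. We begin with a crude bound. A set of diameter at most $r$ can be covered by $C\Lambda^d$ balls of radius $r/\Lambda$. If the set meets $\cV_r$, then one of the centers has fewer than $k$ points within distance $r(1-1/\Lambda)$. The probability that it meets $\cV_r$ is therefore at most
\begin{equation}\label{eq:crude}
\bar p:=C\Lambda^{\nu+1}e^{-\Lambda}.
\end{equation}
In the same way, it meets $\cV_{2r}$ with probability $O(\Lambda^{\nu+1}e^{-4\Lambda})$, and so
\begin{equation}\label{eq:V2r}
\prob(\cV_{2r}\ne\emptyset)=O(n\Lambda^{\nu}e^{-4\Lambda}).
\end{equation}

\subsection{The vacant set near a critical point}\label{sec:near}

We work in the local model. Partition $\Sp^{d-1}$ into finitely many sets of positive measure and angular diameter at most $\pi/6$. Let $G\ge1$ be the smallest number such that each of these sets contains the directions of $k$ points of $\Pi$ with $\tau\le G$, and put
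\[
R:=2G/s .
\]
The variable $G$ depends only on $\Pi$, and has an exponential tail. If $|y|\ge2G$, then $v\cdot y>\tau$ for at least $k$ points of $\Pi$. In particular $Z\subset B(0,2G)$, and $b_d<\infty$.

Suppose that $R\le|x|\le1$. There are $k$ outer points $p$ at angle at most $\pi/6$ from $x$ with $|p|^2\le|p|^d\le1+R/2$. Each of them satisfies
\begin{equation}\label{eq:confine}
|p-x|^2\le1+R/2-\sqrt3\,|x|+|x|^2\le1-|x|/5 .
\end{equation}
Let $\cG$ be the event that $R\le1$, and that every $x$ with $1\le|x|\le4$ has $k$ outer points within distance $1$. For such $x$, the set $B(x,1)\setminus\bar B(0,1)$ contains one of finitely many fixed balls. Hence $\prob(\cG^c)\le Ce^{-s/C}$. On $\cG$, every $x$ with $R\le|x|\le4$ has $k$ outer points within distance $1$.

When $m=d+1$, let $\phi$ and $\psi$ be the distances from the origin to the union of the faces of $\conv(u)$ with $d$ vertices and with $d-1$ vertices, respectively. If a convex combination of $j$ unit vectors has norm at most $\eps$, then one of them is within $j\eps$ of the span of the others. Since $u$ has a bounded density,
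\begin{equation}\label{eq:phi}
\prob(\phi\le\eps)\le C\eps,\qquad\prob(\psi\le\eps)\le C\eps^2 .
\end{equation}
For every $x$, some boundary point has $u_a\cdot x\ge\phi|x|$. Therefore,
\begin{equation}\label{eq:cover}
\phi\ge R/2\quad\Longrightarrow\quad\text{every $x\in B(0,R)$ is within distance $1$ of a boundary point.}
\end{equation}

\begin{lem}\label{lem:dom}
In the local model of any type, the origin is dominant with probability tending to $1$ as $s\to\infty$.
\end{lem}

\begin{proof}
With probability $1-O(1/s)$, the event $\cG$ holds, all inner points lie in $B(0,1-R)$, and $\phi\ge R/2$ in case $m=d+1$. Assume this. If the origin is not dominant, there is a critical point $c'\in B(0,R)$ of the same index, with value $\rho'\in(1,1+R)$. Let $(m',I')$ be its type, and $\cX'$ the vertex set of its simplex. The ball $B(c',\rho')$ contains all the inner points, so $I'\ge I$ and $m'\le m$. If $m=d+1$, it also contains a boundary point, by \eqref{eq:cover}, and then $m'<m$. Thus $m'\le\min\{m,d\}$.

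The set $\cX'$ consists of boundary points and of outer points with $|p|\le1+2R$, and the latter have $\tau\le CG$. It does not contain all the boundary points, since $m'\le m$ and $c'\ne0$. There are finitely many sets of at most $d$ points with these properties, and almost surely each has linearly independent directions. So the convex hulls of their directions are at distance at least $\eps$ from the origin, where $\eps=\eps(u,\Pi)>0$ does not depend on $s$. As $c'\in\conv(\cX')$, we get $2G/s>|c'|\ge\eps$. The probability of this tends to $0$.
\end{proof}

The following elementary fact is our source of topological information.

\begin{lem}\label{lem:ray}
Let $\cP\subset\R^d$ be locally finite, and let $t,\ell>0$. Suppose that no $p\in\cP$ satisfies
\[
t-\ell<|p-x_0|<\sqrt{t^2+\ell^2}.
\]
Then $|\cP\cap\bar B(x,t)|$ is non-decreasing as $x$ moves away from $x_0$ along a ray, within $B(x_0,\ell)$.
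\end{lem}

\begin{proof}
A point with $|p-x_0|\le t-\ell$ is always counted. For any other point $p$, the ray either misses $\bar B(p,t)$, or meets it between distances $t_1\le t_2$ from $x_0$, where $t_1t_2=|p-x_0|^2-t^2\ge\ell^2$. Then $t_2\ge\ell$, so the ray does not leave this ball within $B(x_0,\ell)$.
\end{proof}

Call a critical point $c$ with $\rho_c>r$ \emph{tame at level $r$} if $\cV_r\cap\bar B(c,\rho_c)$ lies in $B(c,\rho_c)$ and is star-shaped about $c$. This set is then the component of $\cV_r$ that contains $c$, and it is contractible.

\begin{lem}\label{lem:tame}
Consider the critical points of index $\mu$ with $\rho_c\in(r,2r]$.
\begin{enumerate}
\item[(a)] The expected number that are not tame at level $r$ is $O(n\Lambda^{\mu+k-3}e^{-\Lambda})$.
\item[(b)] Fix $L\ge1$, and define $r'$ by $n\omega_d(r')^d=\Lambda-L$. As $\Lambda\to\infty$, the expected number that are tame at neither $r$ nor $r'$ is at most $(Ce^{-L/C}+o(1))\,n\Lambda^{\mu+k-3}e^{-\Lambda}$, with $C$ independent of $L$.
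\end{enumerate}
\end{lem}

\begin{proof}
Write $s=\Lambda+z$. Define the \emph{weight} of a property of the local model to be its probability, integrated against $(1+z)^\nu e^{-z}dz$ over $z>0$ and summed over the types of index $\mu$. By \eqref{eq:palm}, the expected number of our critical points with that property is at most $Cn\Lambda^{\mu+k-2}e^{-\Lambda}$ times its weight.

In the local model, level $r$ becomes $(\Lambda/s)^{1/d}=\sqrt{1-\delta}$, where $2z/(ds)\le\delta\le z/s$. Put
\[
\ell:=(2G+5z)/s\ge\max\{R,5\delta\}.
\]
By \eqref{eq:confine}, no point with $\ell\le|x|\le1$ is vacant at this level. By Lemma \ref{lem:ray}, the origin is therefore tame if both of the following hold:
\[
\text{(T1)}\quad\ell^2\le\delta/2;\qquad\qquad\text{(T2)}\quad\text{no inner point $w$ has }1-2\ell<|w|<\sqrt{1-\delta/2}.
\]
If (T1) fails, then $(2G+5z)^2>zs/d$, and so
\begin{equation}\label{eq:T1}
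z<16dG^2/\Lambda\qquad\text{or}\qquad z>\Lambda/(100d).
\end{equation}
This has weight $O(1/\Lambda)$. Given $\Pi$, each inner point violates (T2) with probability at most $2d\ell$. This also has weight $O(1/\Lambda)$, and (a) follows.

For (b), let $\delta'$, (T1$'$) and (T2$'$) refer to level $r'$, where $z$ is replaced by $z+L$. By \eqref{eq:T1} and the tail of $G$, the failure of (T1$'$) has weight $o(1/\Lambda)$. So we may assume that an inner point $w$ violates (T2$'$). The event that in addition (T1) fails, or another inner point violates (T2), has weight $O(L/\Lambda^2)$ by independence. In the remaining case $w$ violates both (T2) and (T2$'$). Then $1-2\ell<1-\delta'/4$, which gives $2G+5z>L/(4d)$. The weight of this case is at most
\[
\frac C\Lambda\int_0^\infty\E\big\{(G+z)\ind\{2G+5z>L/(4d)\}\big\}(1+z)^\nu e^{-z}dz\le\frac{Ce^{-L/C}}{\Lambda}.\qedhere
\]
\end{proof}

The proof shows one more fact that we will use:
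\begin{equation}\label{eq:small}
\text{the component of $c$ in $\cV_r$ lies in $B(c,\rho_c)$ unless $\ell>1$, which has weight $O(e^{-\Lambda/C})$.}
\end{equation}

\subsection{The number of dominant maxima}

\begin{prop}\label{prop:exp}
As $\Lambda\to\infty$,
\[
\int_\Lambda^\infty s^\nu e^{-s}(1-\pi_k(s))\,ds=\Lambda^{\nu}e^{-\Lambda}\Big(\frac{\gamma_{d,k}}{\Lambda}+O(\Lambda^{-2})\Big).
\]
\end{prop}

We treat $k=1$ by Morse theory, and then find the effect of the inner points.

\begin{proof}[Proof of Proposition \ref{prop:exp} for $k=1$]
Work on $\T^d$ with $r=1/100$, so that $n=O(\Lambda)$. Let $N_\mu$ be the number of critical points of index $\mu$ with $\rho_c\in(r,2r]$, and let $N^*$ be the number of dominant maxima among them. Call a quantity \emph{negligible} if its mean absolute value is $O(n\Lambda^{d-3}e^{-\Lambda})$. By \eqref{eq:palm}, it suffices to show that $N_d-N^*-N_{d-1}$ is negligible.

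These counts are at most $|\cP_n|^{d+1}$. By \eqref{eq:V2r} and the Cauchy--Schwarz inequality, we may thus assume that $\cV_{2r}=\emptyset$. Let $\beta_0,\beta_1$ be the Betti numbers of $\cV_r$. All multiplicities equal $1$, so Lemma \ref{lem:morse} gives
\[
0\le(\beta_0-\beta_1)-(N_d-N_{d-1})\le N_{d-2}.
\]
The term $N_{d-2}$ is negligible by \eqref{eq:palm}. Applying Lemma \ref{lem:morse} to the non-contractible components, we see that $\beta_1$ is at most the number of critical points of index $d-1$ that are not tame. This is negligible by Lemma \ref{lem:tame}(a).

It remains to compare $\beta_0$ with $N^*$. Note that $\beta_0$ counts the maxima that are highest in their component. Consider a maximum for which $\cG$ holds and $\ell\le1$. If it is tame, then it is highest in its component if and only if it is dominant. If $\phi\ge R/2$, then it has both properties, by \eqref{eq:cover} and \eqref{eq:small}. There are no inner points, so a discrepancy requires both the failure of (T1) and $\phi<R/2$. By \eqref{eq:phi}, \eqref{eq:T1} and the independence of $\phi$ and $G$, this has weight $O(\E\{G^3\}/\Lambda^2)$. Hence $\beta_0-N^*$ is negligible.
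\end{proof}

\begin{lem}\label{lem:inner}
For $k\ge2$, we have $\pi_1(s)-\pi_k(s)=(k-1)b_d/s+O(s^{-2})$.
\end{lem}

\begin{proof}
We use the same boundary and outer points for both local models. Let $N(x)$ be the number of these points in $\bar B(x,1)$. The origin fails to be dominant if and only if some $x\in\bar B(0,4)$ is at distance more than $1$ from at least $N(x)$ inner points. Thus $\pi_1-\pi_k$ is the probability that this happens although $N\ge1$ on $\bar B(0,4)$.

On $\cG$, such an $x$ lies in $B(0,R)$. The inner points involved then lie in the shell $\{|w|>1-R\}$, whose relative volume is at most $dR$. Let $\cG':=\cG\cap\{\phi\ge R/2\}$. By \eqref{eq:cover}, we have $N\ge1$ on $\bar B(0,4)$ when $\cG'$ holds. By \eqref{eq:phi},
\begin{equation}\label{eq:Gprime}
\E\{R\,\ind_{(\cG')^c}\}=O(s^{-2}).
\end{equation}
The probability that two inner points lie in the shell is also $O(s^{-2})$. Therefore,
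\[
\pi_1-\pi_k=(k-1)\E\{\alpha\ind_{\cG'}\}+O(s^{-2}),
\]
where $\alpha$ is the relative volume of the set of $w\in B(0,1)$ at distance more than $1$ from some point of
\[
W:=\{0\}\cup\{x\in B(0,R):N(x)\le1\}.
\]
For $w=-(1-t)e$, with $|e|=1$ and $0\le t\le R$, and for $|x|<R$, we have $|w-x|^2=1+2(e\cdot x-t)+O(R^2)$. Hence $\alpha=d\int h_W\,d\sigma+O(R^2)$. In view of \eqref{eq:bd}, \eqref{eq:Gprime} and $h_{Z_a}\le2G$, it suffices to prove that, uniformly in $e$,
\begin{equation}\label{eq:flat}
\E\big\{\big|ds\,h_W(e)-\max_ah_{Z_a}(e)\big|\,\ind_{\cG'}\big\}=O(1/s).
\end{equation}

Let $p$ be as in \eqref{eq:outer}, where a boundary point has $\tau=0$. Then
\begin{equation}\label{eq:halfspace}
|p-x|>1\iff v\cdot x<\frac{|p|^2-1}{2|p|}+\frac{|x|^2}{2|p|},\qquad\text{and}\qquad
|p|^{-d}\frac{\tau}{ds}\le\frac{|p|^2-1}{2|p|}\le\frac{\tau}{ds}.
\end{equation}
Only points with $|p|\le1+R$ affect $W$. So if $dR<1$ and $y\in Z_a$, then $(1-dR)y/(ds)\in W$. This gives
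\[
ds\,h_W(e)\ge\max_ah_{Z_a}(e)-2dRG,
\]
which holds trivially if $dR\ge1$. This is one half of \eqref{eq:flat}.

For the other half, assume $\cG'$ and let $0\ne x\in W$. By \eqref{eq:cover}, the single point counted by $N(x)$ is a boundary point $u_a$. Hence $u_b\cdot x<|x|^2/2$ for $b\ne a$. Let $x'$ be the nearest point to $x$ in the cone $\mathcal K_a:=\{y:u_b\cdot y\le0\text{ for all }b\ne a\}$. We claim that
\[
|x-x'|\le R^2/(2\psi).
\]
If $x\ne x'$, then $x-x'$ is a positive multiple of a convex combination $\bar u$ of those $u_b$, $b\ne a$, that are orthogonal to $x'$. Thus $|x-x'|\,|\bar u|=\bar u\cdot x<|x|^2/2$. If there were $d$ such vectors, then $x'=0$ and $\phi\le|\bar u|<|x|/2$, contrary to $\cG'$. So $|\bar u|\ge\psi$, which proves the claim.

For $t\ge0$, define
\[
g_a(t):=\max\{e\cdot y:\ y\in\mathcal K_a,\ v\cdot y\le\tau+t\text{ for all }(v,\tau)\in\Pi\}.
\]
This function is concave and non-decreasing, and $g_a(0)=h_{Z_a}(e)$. Put $\eps:=dsR^2/\psi=4dG^2/(s\psi)$. By \eqref{eq:halfspace} and the claim, $y=ds\,x'$ is admissible in $g_a(\eps)$. Therefore,
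\begin{equation}\label{eq:upperflat}
ds\,h_W(e)\le\max_ag_a(\eps)+\eps\le\max_ah_{Z_a}(e)+\eps\Big(1+\sum_ag_a'(0+)\Big).
\end{equation}
Adding a constant $t$ to every $\tau$ does not decrease $G$. It turns $\Pi$ into a copy of $\Pi$ conditioned to have no point with $\tau\le t$, an event of probability $e^{-t}$. Hence $\E\{G^2g_a(t)\mid u\}\le e^t\,\E\{G^2g_a(0)\mid u\}$, and Fatou's lemma gives
\[
\E\{G^2g_a'(0+)\mid u\}\le\E\{G^2g_a(0)\mid u\}\le2\E\{G^3\}.
\]
Since $\E\{1/\psi\}<\infty$ by \eqref{eq:phi}, the last term in \eqref{eq:upperflat} has mean $O(1/s)$. This proves \eqref{eq:flat}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exp} for $k\ge2$]
Let $J(\Lambda):=\int_\Lambda^\infty s^{d-1}e^{-s}(1-\pi_1(s))\,ds$. Integrating by parts and using the case $k=1$,
\begin{align*}
\int_\Lambda^\infty s^\nu e^{-s}(1-\pi_1(s))\,ds&=\Lambda^{k-1}J(\Lambda)+(k-1)\int_\Lambda^\infty s^{k-2}J(s)\,ds\\
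&=\Lambda^\nu e^{-\Lambda}\big(\gamma_{d,1}/\Lambda+O(\Lambda^{-2})\big).
\end{align*}
Now add the contribution of Lemma \ref{lem:inner}.
\end{proof}

\subsection{The probability of $k$-coverage}\label{sec:cov}

\begin{proof}[Proof of Theorem \ref{thm:cov}]
{\bf Factorization.} This step applies to any $\cM$. Let $Q_1,Q_2,\dots$ be the Voronoi cells of a maximal $r/4$-separated set $x_1,x_2,\dots$. There are $O(r^{-d})$ cells, each of diameter at most $r/2$. Let $E_j$ be the event that $Q_j$ meets $\cV_r$. This event is decreasing in $\cP_n$, depends only on the points within distance $r$ of $Q_j$, and has probability at most $\bar p$. Define the following events:
\begin{itemize}
\item $F_j$: $E_j$ occurs, and no $E_l$ occurs with $l<j$ and $\mathrm{dist}(Q_l,Q_j)\le4r$;
\item $Y_j$: no $E_l$ occurs with $l<j$ and $\mathrm{dist}(Q_l,Q_j)\le7r$;
\item $Y_j'$: no $E_l$ occurs with $l<j$ and $\mathrm{dist}(Q_l,Q_j)>7r$.
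\end{itemize}
The event $Y_j'$ is increasing, and independent of $F_j$. By the Harris inequality \cite[Theorem 20.4]{LP}, conditioning on it does not raise the probability of a decreasing event. So $\prob(Y_j\mid Y_j')\ge1-C\bar p$. Next, $E_j\cap Y_j\subset F_j$, and the difference is covered by $O(1)$ events $E_j\cap E_l$ with $E_j,E_l$ independent. Hence
\[
\prob(F_j)-C\bar p^2\le\prob(E_j\cap Y_j\mid Y_j')\le\prob(F_j).
\]
It follows that $\prob(E_j\mid Y_j\cap Y_j')=\prob(F_j)+O(\bar p^2)$. Since $\prob(\cC_r^{(k)})=\prod_j(1-\prob(E_j\mid Y_j\cap Y_j'))$,
\begin{equation}\label{eq:factor}
-\log\prob(\cC_r^{(k)})=S+O(r^{-d}\bar p^2),\qquad S:=\sum_j\prob(F_j).
\end{equation}
Note that $r^{-d}\bar p$ is a constant multiple of $n\Lambda^\nu e^{-\Lambda}$.

\vspace{5pt}
\noindent{\bf The torus.} Call a cell \emph{exceptional} if the part of $\cV_r$ within distance $20r$ of it has diameter more than $3r$, or meets $\cV_{2r}$. This has probability $O(\bar p^2)$. Call a nonempty set $U\subset\cV_r\setminus\cV_{2r}$ a \emph{cluster} if it has diameter at most $3r$, and is at distance at least $17r$ from the rest of $\cV_r$. Distinct clusters are disjoint, and every vacant point of a non-exceptional cell lies in a cluster.

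A cluster contains exactly one dominant maximum, namely its highest point. It meets exactly one cell for which $F_j$ occurs, namely the first. Also, no cell contains two dominant maxima with $\rho_c>r$. So $\sum_j\ind_{F_j}$ differs from the number of dominant maxima with $\rho_c\in(r,2r]$ by at most the number of exceptional cells. By \eqref{eq:palm},
\[
S=C_{d,k}\,n\int_\Lambda^{2^d\Lambda}s^\nu e^{-s}\pi_k(s)\,ds+O(r^{-d}\bar p^2).
\]
Now \eqref{eq:exact} and \eqref{eq:twoterm} follow from \eqref{eq:factor}, Proposition \ref{prop:exp}, and the expansion $\int_\Lambda^\infty s^\nu e^{-s}ds=\Lambda^\nu e^{-\Lambda}(1+\nu/\Lambda+O(\Lambda^{-2}))$.

\vspace{5pt}
\noindent{\bf Manifolds.} Let $r=O(\Lambda^{-4})$ and $\Lambda^2/2\le K\le2\Lambda^2$. For $x\in\cM$, let $P(x)$ be the probability that $\cV_r$ meets $B(x,Kr)$, and let $X:=\sum_{x_j\in B(x,Kr)}\ind_{F_j}$. Suppose that $\cV_r$ avoids the $O(K^{d-1})$ cells within distance $5r$ of $\partial B(x,Kr)$. Then it meets $B(x,Kr)$ if and only if $X\ge1$. For $j\ne l$, either $F_j,F_l$ are disjoint or $E_j,E_l$ are independent, so $\E\{X(X-1)\}=O(K^{2d}\bar p^2)$. Thus $P(x)=\E\{X\}+O(K^{d-1}\bar p)$. Balls of radius $Kr$ have volume $\omega_d(Kr)^d(1+O(K^2r^2))$. Integrating over $x$ therefore gives
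\begin{equation}\label{eq:avg}
\frac1{\omega_d(Kr)^d}\int_\cM P(x)\,dx=S+O(n\Lambda^{\nu-2}e^{-\Lambda}).
\end{equation}
On $\T^d$, the function $P$ is constant and equals its Euclidean counterpart. So the latter is $\omega_d(Kr)^d$ times the right side of \eqref{eq:twoterm}.

On $\cM$, take $K=\Lambda^2$. Normal coordinates on $B(x,2Kr)$ distort distances and volumes by factors within $1\pm\eps$, where $\eps=O(K^2r^2)=O(\Lambda^{-4})$. By monotonicity, $P(x)$ lies between the two Euclidean probabilities for the same ball, with rate $n(1\pm\eps)$ and radius $r(1\pm2\eps)$. These changes move $\Lambda$ by $O(\Lambda^{-3})$, so they are absorbed by the error term in \eqref{eq:twoterm}. Substituting into \eqref{eq:avg} and \eqref{eq:factor} completes the proof.
\end{proof}

\subsection{Poisson approximation}

\begin{lem}\label{lem:pois}
Let $\bar N$ be the expected number of critical points of index $\mu$ with $\rho_c\in(r,2r]$. Among these points, retain those that are dominant and satisfy a given condition on $\cP_n\cap\bar B(c,5\rho_c)$. Let $\xi$ be the process of the retained pairs $(c,s_c)$, and let $\zeta$ be a Poisson process with the same intensity. Then $\dkr(\xi,\zeta)\le C\bar N^2r^d$.
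\end{lem}

\begin{proof}
The Palm version of $\xi$ at $(c,s)$ comes from the Palm configuration of Section \ref{sec:local}, mixed over the types and conditioned on $c$ being retained. Outside $\bar B(c,10r)$ this configuration is still a Poisson process, so we can couple it to agree with $\cP_n$ there. The two processes of retained points then agree outside $\bar B(c,20r)$.

Inside this ball, $\xi$ has at most $C\bar Nr^d$ points on average. These contribute at most $C\bar N^2r^d$ to \eqref{eq:BSY}. In the Palm version, any other retained point $c'$ has $|c-c'|>4r$, since both points are dominant. So $\bar B(c',\rho_{c'})$ is disjoint from $\bar B(c,\rho_c)$. Without the conditioning, the expected number of critical points of index $\mu$ with $\rho_{c'}\in(r,2r]$ and $4r<|c-c'|\le20r$ is therefore at most $C\bar Nr^d$. Conditioning divides this bound by the probability that $c$ is retained, and the same probability is a factor of the intensity in \eqref{eq:BSY}. So these points also contribute at most $C\bar N^2r^d$.
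\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pois}]
By \eqref{eq:palm}, the expected number of points of $\xi_k$ with $\rho_c>2r_0$ is $O(n^{-2})$. So Lemma \ref{lem:pois} gives \eqref{eq:pc}. Let $\eps_n$ be the expected number of points of $\xi_k-\xi_k^*$. By Proposition \ref{prop:exp},
\[
\eps_n=\frac{\gamma_{d,k}C_{d,k}e^{-\lambda_0}+o(1)}{\log n}.
\]
Since $\dkr(\xi_k,\xi_k^*)\le\eps_n$, the choice $\zeta=\zeta_k^*$ gives the upper bound in \eqref{eq:pb}.

Up to a measure of mass $O(n^{-2})$, the intensity $\mathbf L$ of $\xi_k$ has density
\[
C_{d,k}e^{-\lambda}\Big(1+\frac{\nu\log\log n+\lambda}{\log n}\Big)^\nu .
\]
For large $n$ this exceeds the density of $\zeta_k$. So the distance $d_{\mathrm{TV}}$ between the two intensities equals the right side of \eqref{eq:pa}. By \eqref{eq:BSY}, this is a lower bound for $\dkr(\xi_k,\zeta_k)$. Passing through $\xi_k^*$ and $\zeta_k^*$ shows that it is also an upper bound, up to $2\eps_n+O(\log n/n)$. This proves \eqref{eq:pa}.

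For the lower bound in \eqref{eq:pb}, we may assume that $\dkr(\xi_k,\zeta)\le2\eps_n$. Then the intensity $\mathbf M$ of $\zeta$ satisfies $d_{\mathrm{TV}}(\mathbf L,\mathbf M)\le2\eps_n$. Partition $\T^d$ into equal cubes with side of order $\sqrt{r_0}$. Let $g(\omega)$ be the number of points of $\omega$, minus the number of cubes that they occupy. Adding a point increases $g$ by $0$ or $1$, so $g$ is $1$-Lipschitz. If $L_j$ and $M_j$ are the masses that $\mathbf L$ and $\mathbf M$ give to the $j$-th cube, then
\[
\E g(\zeta)\le\sum_jM_j^2\le2\sum_jL_j^2+8\eps_n^2=o(\eps_n).
\]
On the other hand, a non-dominant maximum with $\rho_c\le2r_0$ for which $\cG$ holds has a higher point of $\xi_k$ within distance $2r_0$. Unless it is within $2r_0$ of the boundary of its cube, it contributes $1$ to $g(\xi_k)$. Hence
\[
\E g(\xi_k)\ge\eps_n-O\big(n^{-2}+e^{-\Lambda/C}+\sqrt{r_0}\big)=(1-o(1))\eps_n.\qedhere
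\]
\end{proof}

\subsection{Homological connectivity}

In this section $0\le i\le d-2$, and $q:=d-i-1\ge1$. By Lemma \ref{lem:morse}, critical points of index $i+1$ act on the vacant set in degree $q$, and those of index $i$ in degree $q+1$.

Suppose that every component of $\cV_r$ lies in a ball of radius less than $1/4$. For $t\ge r$, the inclusion $\cV_t\subset\T^d$ is then zero on homology in positive degrees. So the sequence
\[
0\to H_{q+1}(\T^d)\to H_{q+1}(\T^d,\cV_t)\to H_q(\cV_t)\to0
\]
is exact. By duality, its first map is the restriction $H^i(\T^d)\to H^i(B_t^{(k)})$. In this case, therefore,
\begin{equation}\label{eq:crit}
\cH_{i,r}^{(k)}\text{ holds}\iff H_q(\cV_t)=0\text{ for all }t\ge r .
\end{equation}

Next, suppose that $\cV_{2r}=\emptyset$, and that $\cV_r$ contains no critical point of index $i$. Then $H_{q+1}(\cV_r,\cV_t)=0$ for all regular $t>r$, by Lemma \ref{lem:morse}. The same holds for critical $t$, since $\cV_t$ is the increasing union of the open sets $\cV_{t'}$ as $t'\downarrow t$. In this case, therefore,
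\begin{equation}\label{eq:inj}
H_q(\cV_t)\to H_q(\cV_r)\text{ is injective for all }t\ge r .
\end{equation}

The next lemma gains the factor $1/\Lambda$ that is missing from the upper bound in \cite{RB}.

\begin{lem}\label{lem:upper}
For all $k\ge1$, we have $\prob(H_q(\cV_t)\ne0\text{ for some }t\ge r)\le Cn\Lambda^{i+k-2}e^{-\Lambda}$.
\end{lem}

\begin{proof}
By \eqref{eq:V2r}, \eqref{eq:palm} and Lemma \ref{lem:tame}(a), the following hold outside an event of the stated probability: $\cV_{2r}=\emptyset$, there is no critical point of index $i$ in $\cV_r$, and all those of index $i+1$ are tame at level $r$. By Lemma \ref{lem:morse}, a component of $\cV_r$ with $H_q\ne0$ would contain a critical point of index $i+1$, and so it would be star-shaped. Hence $H_q(\cV_r)=0$, and \eqref{eq:inj} completes the proof.
\end{proof}

For the critical window, we also need the lifetime of the cycles created at a critical point of index $i$.

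\begin{lem}\label{lem:life}
Consider the local model of type $(m,I)$ and index $i$, at the level $t=(1+z/s)^{1/d}$. For almost every $z>0$,
\[
\lim_{s\to\infty}\prob\big(H_q(\cV_t\cap B(0,1))\ne0\big)=\begin{cases}0&m\le d,\\ \prob(T_{(i+1)}>z)&m=d+1.\end{cases}
\]
\end{lem}

\begin{proof}
Put $j:=k-1-I$, so that $q=d-m+j$. Condition on $(u,\Pi)$, and regard $u_a$ as the pair $(v,\tau)=(u_a,0)$. Let $\Gamma$ be the finite set of boundary and outer points with $\tau\le z+3dG$. For large $s$, all other outer points are at distance more than $t$ from $B(0,R)$. With probability tending to $1$, the inner points lie in $B(0,1-R)$. Then, by \eqref{eq:confine},
\[
\cV_t\cap B(0,1)=\bigcup_{A\subset\Gamma,\ |A|\le j}K_A,\qquad K_A:=\{x\in B(0,R):|x-p|>t\text{ for all }p\in\Gamma\setminus A\}.
\]
Write $x=y/(ds)$, so that $B(0,R)$ becomes $\{|y|<2dG\}$. For $p\in\Gamma$, uniformly in this ball,
\[
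ds\,(|x-p|-t)\longrightarrow\tau-v\cdot y-z .
\]
Define $T(A):=\max_y\min(\tau-v\cdot y)$, with the minimum over all boundary and outer points not in $A$. The minimum is non-negative at $y=0$, and negative for $|y|\ge2G$. By Fubini's theorem, for almost every $z$ we almost surely have $T(A)\ne z$ for all $A$.

If $T(A)<z$, then $K_A$ is empty for large $s$. If $T(A)>z$, then $K_A$ contains a point $x_0$ for which $|x_0-p|-t$ is at least of order $1/s$ for all $p\in\Gamma\setminus A$. Since $\sqrt{t^2+4R^2}-t=O(G^2/s^2)$, Lemma \ref{lem:ray} with $\ell=2R$ shows that $K_A$ is star-shaped about $x_0$ for large $s$.

Let $\cQ$ be the poset of the sets $A\subset\Gamma$ with $|A|\le j$ and $T(A)>z$. It is closed under taking supersets of size at most $j$. We have $K_A\cap K_{A'}=K_{A\cap A'}$, so the sets $K_A$, $A\in\cQ$, form a good open cover. Its nerve is also the nerve of the good cover of the order complex of $\cQ$ by the cones $\cQ_{\le A}$. By the nerve theorem, $\cV_t\cap B(0,1)$ is homotopy equivalent to this order complex.

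Since $0\in\conv(u)$, we have $T(A)=0$ whenever $A$ contains no boundary point. In particular $\emptyset\notin\cQ$. So the order complex is a subcomplex of the barycentric subdivision of $\Sigma$, the $(j-1)$-skeleton of the simplex on $\Gamma$. If $m\le d$, then $q\ge j$, and $H_q$ vanishes.

If $m=d+1$, then $q=j-1$ is the top dimension. Every $q$-cycle of the subdivision is the subdivision of a $q$-cycle of $\Sigma$. Such a cycle lies in the order complex if and only if $\{p\}\in\cQ$ for each of its vertices $p$. So $H_q\ne0$ if and only if $\cQ$ contains at least $q+2=d+1-i$ singletons. These can only be boundary points, and $T(\{u_a\})$ is the inradius of $Z_a$. The condition is therefore $T_{(i+1)}>z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
Here $n\Lambda^{i+k-2}e^{-\Lambda}\to e^{-\lambda}$. Fix $L\ge1$, and let $r'$ be as in Lemma \ref{lem:tame}(b). The following hold with probability tending to $1$.
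\begin{enumerate}
\item[(i)] $\cV_{2r'}=\emptyset$, and every component of $\cV_{r'}$ lies in a ball of radius $2r'$. This follows from \eqref{eq:V2r}, and from \eqref{eq:small} applied to the maxima.
\item[(ii)] $H_{q+1}(\cV_t)=0$ for all $t\ge r$. For $i\ge1$, this is Lemma \ref{lem:upper} with $i-1$ in place of $i$. For $i=0$, it follows from (i), since $q+1=d$.
\item[(iii)] Every critical point of index $i$ in $\cV_{r'}$ is dominant, and tame at level $r'$. This follows from \eqref{eq:palm} and Lemmas \ref{lem:dom} and \ref{lem:tame}(a).
\end{enumerate}
Assume (i)--(iii), so that \eqref{eq:crit} applies. Call a critical point $c$ of index $i$ with $\rho_c\in(r',2r']$ an \emph{obstruction} if it is dominant, and
\[
\rho_c>r\qquad\text{or}\qquad H_q(\cV_r\cap B(c,\rho_c))\ne0 .
\]

An obstruction rules out $\cH_{i,r}^{(k)}$. Indeed, if $\rho_c>r$, take $a<\rho_c<b$ close to $\rho_c$. Then $H_{q+1}(\cV_a,\cV_b)\ne0$ by Lemma \ref{lem:morse}, and this group injects into $H_q(\cV_b)$ by (ii). In the other case, $\cV_r\cap B(c,\rho_c)$ is a union of components of $\cV_r$ by (iii), so $H_q(\cV_r)\ne0$.

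Conversely, suppose that there is no obstruction, and yet $\cH_{i,r}^{(k)}$ fails. By \eqref{eq:inj}, some component $W$ of $\cV_r$ has $H_q(W)\ne0$. Let $W'\supset W$ be the corresponding component of $\cV_{r'}$. If $W'$ contained a critical point $c$ of index $i$, then $W'=\cV_{r'}\cap B(c,\rho_c)$ by (iii), and $c$ would be an obstruction. So $H_{q+1}(W',W'\cap\cV_r)=0$ by Lemma \ref{lem:morse}, and hence $H_q(W')\ne0$. By Lemma \ref{lem:morse} again, $W$ contains a critical point of index $i+1$. This point is tame at neither $r$ nor $r'$. By Lemma \ref{lem:tame}(b), we conclude that
\begin{equation}\label{eq:sandwich}
-o(1)\le\prob(\text{no obstruction})-\prob(\cH_{i,r}^{(k)})\le Ce^{-L/C}+o(1).
\end{equation}

By \eqref{eq:palm} and Lemmas \ref{lem:dom} and \ref{lem:life}, the expected number of obstructions tends to $A_i^{(L)}e^{-\lambda}$. Here $A_i^{(L)}$ is defined like $A_i$, with $\theta_{d+1}$ replaced by
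\[
1+\int_0^Le^z\,\prob(T_{(i+1)}>z)\,dz=\E\{e^{\min\{T_{(i+1)},L\}}\}.
\]
By Lemma \ref{lem:pois}, applied with $r'$, the probability of no obstruction tends to $\exp(-A_i^{(L)}e^{-\lambda})$.

As $L\to\infty$, we have $A_i^{(L)}\uparrow A_i$. Also $A_i>0$, since $i+k\ge2$ makes the sum nonempty. To see that $A_i<\infty$, use Lemma \ref{lem:upper} to choose one value of $\lambda$ for which $\liminf\prob(\cH_{i,r}^{(k)})\ge1/2$. The first inequality in \eqref{eq:sandwich} then gives $A_i^{(L)}\le e^{\lambda}\log2$ for every $L$. Finally, for arbitrary $\lambda$, let $n\to\infty$ and then $L\to\infty$ in \eqref{eq:sandwich}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Aldous} D. Aldous. \emph{Probability Approximations via the Poisson Clumping Heuristic}. Springer, 1989.
\bibitem{Bob} O. Bobrowski. Homological connectivity in random \v Cech complexes. \emph{Probab. Theory Related Fields} 183 (2022), 715--788.
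\bibitem{BSY} O. Bobrowski, M. Schulte and D. Yogeshwaran. Poisson process approximation under stabilization and Palm coupling. \emph{Ann. H. Lebesgue} 5 (2022), 1489--1534.
\bibitem{BS} R. Boppana and J. Spencer. A useful elementary correlation inequality. \emph{J. Combin. Theory Ser. A} 50 (1989), 305--307.
\bibitem{CMP} P. Calka, J. Michel and K. Paroux. Refined convergence for the Boolean model. \emph{Adv. Appl. Probab.} 41 (2009), 940--957.
\bibitem{ENR} H. Edelsbrunner, A. Nikitenko and M. Reitzner. Expected sizes of Poisson--Delaunay mosaics and their discrete Morse functions. \emph{Adv. Appl. Probab.} 49 (2017), 745--767.
\bibitem{FN} L. Flatto and D. J. Newman. Random coverings. \emph{Acta Math.} 138 (1977), 241--264.
\bibitem{Hall} P. Hall. Distribution of size, structure and number of vacant regions in a high-intensity mosaic. \emph{Z. Wahrsch. Verw. Gebiete} 70 (1985), 237--261.
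\bibitem{Janson} S. Janson. Random coverings in several dimensions. \emph{Acta Math.} 156 (1986), 83--118.
\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{Pen97} M. D. Penrose. The longest edge of the random minimal spanning tree. \emph{Ann. Appl. Probab.} 7 (1997), 340--361.
\bibitem{Pen23} M. D. Penrose. Random Euclidean coverage from within. \emph{Probab. Theory Related Fields} 185 (2023), 747--814.
\bibitem{PY} M. D. Penrose and X. Yang. On the rate of convergence in the Hall--Janson coverage theorem. arXiv:2405.16461.
\bibitem{PY2} M. D. Penrose and X. Yang. Random coverage of a manifold with boundary. arXiv:2509.19278.
\bibitem{RBmorse} Y. Reani and O. Bobrowski. Morse theory for the $k$-NN distance function. \emph{Symposium on Computational Geometry}, 2024. arXiv:2403.12792.
\bibitem{RB} Y. Reani and O. Bobrowski. Sharp phase transitions for $k$-fold coverage using Morse theory. arXiv:2510.20329.
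\bibitem{SW} R. Schneider and W. Weil. \emph{Stochastic and Integral Geometry}. Springer, 2008.
\bibitem{Wendel} J. G. Wendel. A problem in geometric probability. \emph{Math. Scand.} 11 (1962), 109--111.
\end{thebibliography}

\appendix
\section{Evaluation of the constants}\label{app}

\noindent{\bf The constants $D_{d+1}$ and $D_d$.}
These can be read off the classical formula for the Euler characteristic of a Boolean model \cite[Section 9.1]{SW}. We give a direct derivation, using the sign-flipping argument of Wendel \cite{Wendel}.

Let $u_1,\dots,u_m$ be independent and uniform on $\Sp^{m-2}$, and put $\nabla_a:=|\det(u_b)_{b\ne a}|$. Exactly two of the $2^m$ choices of signs place the origin in the simplex spanned by $\pm u_1,\dots,\pm u_m$. For these choices, $(m-1)!\,V=\sum_a\nabla_a$. So the integral in \eqref{eq:Dm} equals
\[
((m-1)\omega_{m-1})^m\,2^{1-m}\,\E\Big\{\Big(\sum_a\nabla_a\Big)^{d-m+2}\Big\}.
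\]

Let $m=d+1$. The projection of $u_1$ on a $j$-plane has mean length $\frac{j\omega_j}{\omega_{j-1}}\cdot\frac{\omega_{d-1}}{d\omega_d}$. Multiplying over $1\le j\le d$ gives $\E\{\nabla_1\}=d!\,\omega_d\big(\omega_{d-1}/(d\omega_d)\big)^d$.

Let $m=d$. Then $\E\{\nabla_1^2\}=(d-1)!/(d-1)^{d-1}$. For a unit vector $e$ normal to $u_3,\dots,u_d$, we have $\E\{(u_1\cdot e)^2\}=1/(d-1)$ and $\E|u_1\cdot e|=2\omega_{d-2}/((d-1)\omega_{d-1})$. Conditioning on $u_3,\dots,u_d$ therefore gives
\[
\E\Big\{\Big(\sum_a\nabla_a\Big)^2\Big\}=d\,\E\{\nabla_1^2\}+d(d-1)\E\{\nabla_1\nabla_2\}=d\,\E\{\nabla_1^2\}\Big(1+\frac{4\omega_{d-2}^2}{\omega_{d-1}^2}\Big).
\]
Substituting these values into \eqref{eq:Dm} yields \eqref{eq:Dvalues}.

\vspace{5pt}
\noindent{\bf The constant $b_2$.}
Let $d=2$, and let $\vartheta_a$ be the angle between the two boundary points other than $u_a$. These three angles lie in $(0,\pi)$ and sum to $2\pi$, and their joint density is proportional to $\sum_a\sin\vartheta_a$. Each of them thus has density $(\vartheta\sin\vartheta+2-2\cos\vartheta)/(3\pi)$. The cones $\mathcal K_a$ from the proof of Lemma \ref{lem:inner} are wedges with angles $\pi-\vartheta_a$, which sum to $\pi$.

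For a compact convex set $K\ni0$, we have $\int h_K\,d\sigma=\mathrm{per}(K)/(2\pi)$ and $\prob(K\subset Z)=e^{-\mathrm{per}(K)/(2\pi)}$. In particular, $\prob(y\in Z)=e^{-|y|/\pi}$. So each of the six sides of $Z_1,Z_2,Z_3$ that meet the origin has mean length $\pi$. By the Mecke formula, $\partial Z$ has mean length $\frac12\int_{\R^2}e^{-|y|/\pi}dy=\pi^3$, and on average half of it lies in the wedges. Hence
\[
\sum_a\E\int h_{Z_a}\,d\sigma=\frac{6\pi+\pi^3/2}{2\pi}=3+\frac{\pi^2}4 .
\]

Now let $e$ lie on the arc of length $\vartheta=\vartheta_1$ between $u_2$ and $u_3$, at angle $\beta$ from $u_2$. Then $h_{Z_1}(e)=0$, so the sum of the three support functions exceeds their maximum by $\min\{h_{Z_2}(e),h_{Z_3}(e)\}$. The line $\{e\cdot y=t\}$, $t>0$, crosses $\mathcal K_2$, $-\mathcal K_1$ and $\mathcal K_3$ consecutively. By convexity, this minimum is at least $t$ if and only if $Z$ contains the triangle that the line cuts from $-\mathcal K_1$. The triangle has perimeter $t\big(\cot\frac\beta2+\cot\frac{\vartheta-\beta}2\big)$. Given $u$, the mean excess integrated over the arc against $\sigma$ is therefore
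\[
\int_0^\vartheta\frac{d\beta}{\cot\frac\beta2+\cot\frac{\vartheta-\beta}2}=1-\frac\vartheta2\cot\frac\vartheta2 .
\]
Finally,
\[
3\,\E\Big\{\frac\vartheta2\cot\frac\vartheta2\Big\}=\frac1{2\pi}\int_0^\pi\big(\vartheta^2(1+\cos\vartheta)+2\vartheta\sin\vartheta\big)\,d\vartheta=\frac{\pi^2}6 .
\]
Summing over the three arcs, we get $b_2=(3+\pi^2/4)-(3-\pi^2/6)=5\pi^2/12$.

\end{document}
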